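\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\begin{document}

\title{Probability density and strong anomalous diffusion for L\'evy walk with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Langevin picture of L\'evy walk with memory couples a damped velocity to a clock, which is driven by one-sided $\alpha$-stable noise through the kernel $s^{\beta-1}/\Gamma(\beta)$. Its mean squared displacement (MSD) is known to grow as $t^{2-\alpha^2\beta/(1+\alpha\beta)}$ for $0<\beta\le1$, suggesting that stronger memory always slows the diffusion. We derive the exact joint distribution of all the pulses of the clock at a fixed physical time. From it we obtain, for every $0<\alpha<1$ and $\beta>0$, the long-time probability density from the origin to the ballistic scale, and the leading asymptotics of every absolute moment of order $q>-1$. The central part of the density has a transition at $\beta=1/2$, where the scaling limit changes from a pure jump process to a Brownian motion with a random clock. Beyond this point, stronger memory makes the typical particle faster. The tails are given by an explicit infinite density, with a uniform bound on the relative error. The moment spectrum is bilinear, with a break at $q=\alpha\max\{1,2\beta\}$, so the known MSD is produced by a vanishing fraction of the particles. The MSD amplitude is found in closed form, and the MSD exponent is shown to change at $\alpha\beta=1$.
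\end{abstract}

\maketitle

\section{Introduction}

Transport in complex media is usually classified by the growth of the mean squared displacement (MSD) \cite{MK}. A finer description is provided by the absolute moments,
\begin{equation}
\langle|x(t)|^q\rangle\propto t^{q\nu(q)} .
\end{equation}
When $\nu(q)$ is not constant, the diffusion is called strongly anomalous \cite{Castiglione}. The MSD may then say little about a typical trajectory, and one needs the probability density function (PDF) on more than one scale.

The standard example comes from the continuous time random walk (CTRW) \cite{MW}, namely the L\'evy walk \cite{ZDK}. For flight times with finite mean and infinite variance, its PDF has a L\'evy stable center and a ballistic tail described by a non-normalizable, or infinite, density \cite{Reb1,Reb2}. The tail can be explained by a single long flight \cite{VBB}; see \cite{GVBR} for a recent account. For flight times with infinite mean, the walk is ballistic and has a single scale \cite{ZDK}. These results, like the recent scaling limits for walks with random velocities \cite{WTW}, concern independent flight times.

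A second description uses Langevin equations with a random clock. It goes back to Fogedby \cite{Fogedby}, and was applied to L\'evy-walk-type motion in \cite{Eule,WCD}. Memory can be built into the clock by correlating the waiting times \cite{CHS,TM}. Scaling limits and PDFs of such correlated CTRWs were obtained in \cite{MMSZ,MSZ,SCM}. The PDF in \cite{SCM}, for instance, is a subordination integral, because the position in operation time is independent of the clock. This independence is lost for a L\'evy walk, where the clock also determines the length of each flight.

Chen, Wang, and Deng \cite{CWD} introduced the Langevin picture of L\'evy walk with correlated waiting times. The model has a noise exponent $0<\alpha<1$ and a memory exponent $0<\beta\le1$. From the two-point distribution of the clock, they found that with friction
\begin{equation}\label{known}
\langle x^2(t)\rangle\propto t^{2-\alpha^2\beta/(1+\alpha\beta)},
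\end{equation}
and concluded that the diffusion slows down as the memory grows. To our knowledge, the PDF, the scaling limit, and the other moments of this damped model have not been determined.

Here we determine them for all $\beta>0$. With the notation
\begin{equation}\label{const}
b=\alpha\beta,\qquad H=\frac{\alpha}{1+b},\qquad \kappa=\min\{\beta,\tfrac12\},\qquad q_c=\frac b\kappa=\alpha\max\{1,2\beta\},
\end{equation}
the moment spectrum turns out to be
\begin{equation}\label{spectrum}
q\nu(q)=\begin{cases}q(1-\kappa H),&-1<q\le q_c,\\ q-bH,&q\ge q_c,\end{cases}
\end{equation}
and we give all the amplitudes and logarithmic factors. Equation \eqref{known} is the point $q=2$ of the second branch, which describes rare events. Typical particles follow the first branch, whose exponent has a minimum at $\beta=1/2$. The main results are the scaling limit \eqref{Y}, the PDF \eqref{local} and \eqref{tail}, and the moments \eqref{low} and \eqref{high}. They all use an exact description of the clock at a fixed physical time, which extends a theorem of Pitman and Yor \cite{PY} on stable subordinators to clocks with memory.

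The paper is arranged as follows. Section \ref{two} derives the joint distribution of the clock. Section \ref{three} applies it to the L\'evy-walk-type model, treating the center of the PDF in Sec.~\ref{IIIA}, the tails in Sec.~\ref{IIIB}, and the moments in Sec.~\ref{IIIC}. Conclusions are drawn in Sec.~\ref{four}, and the longer derivations are given in the Appendixes. Throughout, $\simeq$ means that the ratio tends to one, $B(\cdot,\cdot)$ is the Beta function, and $C$ is a positive constant that may change from line to line but does not depend on $x$ or $t$.

\section{Joint probability distribution at a fixed physical time}\label{two}

We first recall the clock of \cite{CHS,CWD}. The one-sided $\alpha$-stable noise is a sum of pulses, $\tau(s)=\sum_iz_i\delta(s-u_i)$. The points $(u_i,z_i)$ form a Poisson process on $(0,\infty)^2$ with intensity $c_\alpha z^{-1-\alpha}du\,dz$, where $c_\alpha=\alpha/\Gamma(1-\alpha)$. Since $\alpha<1$, the sum $\sum_{u_i<s}z_i$ is finite. Set
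\[
M(s)=\frac{s^{\beta-1}}{\Gamma(\beta)},\qquad \mu(s)=\frac{s^\beta}{\Gamma(1+\beta)}\qquad(s>0),
\]
and let both functions vanish for $s\le0$. The rate of the clock and the physical time at operation time $s$ are
\begin{equation}\label{clock}
w(s)=\sum_iz_iM(s-u_i),\qquad T(s)=\int_0^sds'\,w(s')=\sum_iz_i\mu(s-u_i).
\end{equation}
The function $T$ is absolutely continuous, strictly increasing, and unbounded. We denote its inverse by $S(t)$, and write $S=S(1)$. In \cite{CWD} these two processes are called $t(s)$ and $s(t)$.

The one-point distribution is given by \cite{CHS}
\[
\langle e^{-\lambda T(s)}\rangle=e^{-\lambda^\alpha\phi_1s^{1+b}},\qquad \phi_1=\frac1{(1+b)\Gamma(1+\beta)^\alpha}.
\]
The map $(u,z)\mapsto(nu,n^{1/\alpha}z)$ preserves the law of the pulses. Hence $T$ is $1/H$-self-similar, $S(t)$ is $H$-self-similar, and $S\overset d=T(1)^{-H}$. The moments of a one-sided stable law then give
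\begin{equation}\label{Smom}
\langle S^r\rangle=\phi_1^{-r/(1+b)}\,\frac{\Gamma\big(1+\frac r{1+b}\big)}{\Gamma(1+rH)},\qquad r>-(1+b).
\end{equation}

The position of the particle depends on the whole history of the clock. To record this history, we assign to every pulse with $u_i<s$ its \emph{share} of the elapsed physical time and its relative \emph{age},
\[
\theta_i=\frac{z_i\mu(s-u_i)}{T(s)},\qquad a_i=\frac{s-u_i}s .
\]
The shares sum to one. Let $\Pi(s)$ be the list of the pairs $(\theta_i,a_i)$, in decreasing order of $\theta_i$. Because $M(s)=\beta\mu(s)/s$, we have
\begin{equation}\label{rate}
w(s)=\frac{\beta T(s)}s\sum_i\frac{\theta_i}{a_i}.
\end{equation}
At $s=1$, the pairs $(\zeta_i,a_i)=(z_i\mu(1-u_i),1-u_i)$ form a Poisson process with the product intensity
\begin{equation}\label{product}
c_\alpha\phi_1\zeta^{-1-\alpha}d\zeta\times(1+b)a^b\,da,\qquad \zeta>0,\quad 0<a<1 .
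\end{equation}
Thus, at a fixed operation time, the ages are independent with PDF $(1+b)a^b$, and they are independent of the shares and of $T(1)$.

Now we pass to a fixed physical time. Let $F\ge0$ be measurable, and let $\omega(t)$ be any PDF on $(0,\infty)$. By scaling, the law of $(t^{-H}S(t),\Pi(S(t)))$ does not depend on $t$. Averaging over $t$ with weight $\omega$ and substituting $t=T(s)$ gives
\begin{equation*}
\big\langle F(S,\Pi(S))\big\rangle=\int_0^\infty ds\,\big\langle\omega(T(s))\,F\big(sT(s)^{-H},\Pi(s)\big)\,w(s)\big\rangle .
\end{equation*}
Insert \eqref{rate}, and use $(T(s),\Pi(s))\overset d=(s^{1/H}T(1),\Pi(1))$. The integral over $s$ becomes
\[
\int_0^\infty\frac{ds}s\,s^{1/H}T(1)\,\omega\big(s^{1/H}T(1)\big)=H .
\]
We arrive at the exact identity
\begin{equation}\label{tilt}
\big\langle F(S,\Pi(S))\big\rangle=\beta H\Big\langle F\big(T(1)^{-H},\Pi(1)\big)\sum_i\frac{\theta_i}{a_i}\Big\rangle ,
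\end{equation}
where the shares and ages on the right are those of $\Pi(1)$.

Since $\beta H(1+b)=b$, the $i$th term of \eqref{tilt} has weight $\theta_i$ and replaces the PDF of $a_i$ by $ba^{b-1}$. For every $t>0$, the law of $(S(t),\Pi(S(t)))$ is therefore generated in three steps.
\begin{enumerate}
\item[(i)] Draw Poisson points $\zeta_1>\zeta_2>\cdots$ with intensity $c_\alpha\phi_1\zeta^{-1-\alpha}d\zeta$. Put $\Sigma=\sum_i\zeta_i$, $\theta_i=\zeta_i/\Sigma$, $S=\Sigma^{-H}$, and $S(t)=t^HS$.
\item[(ii)] Select one pulse, denoted by $*$, choosing $i$ with probability $\theta_i$.
\item[(iii)] Given (i) and (ii), draw the ages independently. The age $a_*$ has PDF $ba^{b-1}$, and each other age has PDF $(1+b)a^b$.
\end{enumerate}
For a clock without memory, Pitman and Yor \cite{PY} showed that the ranked shares have the same law at fixed physical and operation times, and that the unfinished waiting time is a size-biased pick from them. The selected pulse is the counterpart of that waiting time. With memory, no pulse is ever finished, and the selected one is distinguished by its larger chance of being young.

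We need two consequences. The first uses Mecke's formula \cite{LP}. For a Poisson process $\mathcal N$ with intensity $\pi$ and a nonnegative $F$, it states that
\[
\Big\langle\sum_{\zeta\in\mathcal N}F(\zeta,\mathcal N)\Big\rangle=\int\pi(d\zeta)\,\big\langle F(\zeta,\mathcal N\cup\{\zeta\})\big\rangle .
\]
Applying it to (i) and (ii), and substituting $\zeta=\Sigma\theta/(1-\theta)$, yields
\begin{equation}\label{Stheta}
\begin{split}
\langle S^rF(\theta_*)\rangle&=c_\alpha\phi_1\int_0^\infty d\zeta\,\zeta^{-\alpha}\Big\langle(\Sigma+\zeta)^{-rH-1}F\Big(\frac\zeta{\Sigma+\zeta}\Big)\Big\rangle\\
&=c_\alpha\phi_1\langle S^{r+1+b}\rangle\int_0^1d\theta\,\theta^{-\alpha}(1-\theta)^{\alpha+rH-1}F(\theta).
\end{split}
\end{equation}
In particular, as $\alpha-bH=H$,
\begin{equation}\label{A}
\langle S^{-b}F(\theta_*)\rangle=A\int_0^1d\theta\,\theta^{-\alpha}(1-\theta)^{H-1}F(\theta),\qquad A=\frac{H\langle S\rangle}{\Gamma(1-\alpha)\Gamma(1+\beta)^\alpha}.
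\end{equation}
Second, write $n=t^H$ from now on. The absolute age of the selected pulse is $nSa_*$, and (iii) gives
\begin{equation}\label{age}
\langle F(\theta_*,nSa_*)\rangle=n^{-b}\int_0^\infty d\ell\,b\ell^{b-1}\big\langle S^{-b}\,\Theta(nS-\ell)\,F(\theta_*,\ell)\big\rangle ,
\end{equation}
where $\Theta$ is the Heaviside function.

\section{L\'evy-walk-type model with correlated waiting times}\label{three}

The model of \cite{CWD} reads
\begin{equation}\label{model}
\frac{dx(t)}{dt}=v(S(t)),\qquad \frac{dv(s)}{ds}=-\gamma v(s)+\eta(s),\qquad \frac{dT(s)}{ds}=\int_0^sds'\,M(s-s')\tau(s'),
\end{equation}
with $x(0)=v(0)=0$. The Gaussian noise $\eta$ is independent of $\tau$, and $\langle\eta(s)\eta(s')\rangle=2D_v\delta(s-s')$. We assume $\gamma>0$ and put $\sigma^2=D_v/\gamma$, so that
\begin{equation}\label{Cv}
C_v(s,s')=\langle v(s)v(s')\rangle=\sigma^2e^{-\gamma|s-s'|}\big(1-e^{-2\gamma\min\{s,s'\}}\big).
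\end{equation}

Changing variables gives $x(t)=\int_0^{S(t)}ds\,v(s)w(s)$. For a given clock, $x(t)/t$ is thus a centered Gaussian variable. Let $R_t\le\sigma$ be its standard deviation. The PDF and the moments of $x(t)$ are
\begin{equation}\label{mix}
p(x,t)=\langle G(x;tR_t)\rangle,\qquad \langle|x(t)|^q\rangle=N_q\,t^q\langle R_t^q\rangle\quad(q>-1),
\end{equation}
where
\[
G(x;r)=\frac{e^{-x^2/(2r^2)}}{\sqrt{2\pi}\,r},\qquad N_q=\frac{2^{q/2}}{\sqrt\pi}\,\Gamma\Big(\frac{q+1}2\Big).
\]

By \eqref{clock}, the displacement splits into the contributions of the pulses,
\begin{equation}\label{split}
\frac{x(t)}t=\sum_i\theta_i\bar v_i,\qquad \bar v_i=\int_0^1dy\,\beta y^{\beta-1}v(u_i+\ell_iy),
\end{equation}
with $\ell_i=nSa_i$ and $u_i=nS(1-a_i)$. For a stationary velocity, the average $\bar v_i$ would have standard deviation $\rho(\ell_i)$, where
\begin{equation}\label{rho}
\rho^2(\ell)=\sigma^2\beta^2\int_0^1\!\!\int_0^1dy\,dy'\,(yy')^{\beta-1}e^{-\gamma\ell|y-y'|}.
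\end{equation}
The function $\rho$ decreases from $\sigma$ to $0$. Appendix \ref{AppA} shows that, for large $\ell$,
\begin{equation}\label{rhoas}
\rho^2(\ell)\simeq\begin{cases}r_\beta^2\,\ell^{-2\beta},&r_\beta^2=\dfrac{\sigma^2\Gamma(1+\beta)^2}{\gamma^{2\beta}\cos\pi\beta},\quad \beta<\frac12,\\[8pt]
r_\beta^2\,\ell^{-1}\ln\ell,&r_\beta^2=\dfrac{\sigma^2}{2\gamma},\quad\beta=\frac12,\\[8pt]
r_\beta^2\,\ell^{-1},&r_\beta^2=\dfrac{2\beta^2\sigma^2}{(2\beta-1)\gamma},\quad\beta>\frac12,\end{cases}
\end{equation}
and that, for $n\ge1$ and any fixed $\epsilon>0$,
\begin{equation}\label{Potter}
\rho(un)\le C\rho(n)u^{-\kappa}\quad(u\le1),\qquad \rho(un)\le C\rho(n)u^{-\kappa+\epsilon}\quad(u\ge1).
\end{equation}

The key estimate compares $R_t$ with the contribution of the selected pulse,
\[
Z_t=\theta_*\,\rho(nSa_*).
\]
By \eqref{Cv}, the standard deviation of $\bar v_i$ lies between $\rho(\ell_i)(1-e^{-2\gamma u_i})^{1/2}$ and $\rho(\ell_i)$. The $\bar v_i$ are nonnegatively correlated, because $C_v\ge0$. This and the triangle inequality give, for every $j$,
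\begin{equation}\label{sandwich}
\theta_j\rho(\ell_j)\big(1-e^{-2\gamma u_j}\big)^{1/2}\le R_t\le\sum_i\theta_i\rho(\ell_i).
\end{equation}
Taking $j=*$ gives $Z_t-R_t\le\rho(nSa_*)e^{-2\gamma nS(1-a_*)}$. If $a_*>1/2$, this is at most $\rho(nS/2)$. If $a_*\le1/2$, it is at most $\sigma e^{-\gamma nS}\le\rho(nS/2)$, by \eqref{rho}. Therefore
\begin{equation*}
|R_t-Z_t|\le\rho(nS/2)+\sum_{i\ne*}\theta_i\,\rho(nSa_i).
\end{equation*}
Let $m=q_c+1$, so that $\kappa m=b+\kappa<1+b$. By Jensen's inequality and \eqref{Potter}, the $m$th power of the right side is at most
\[
C\rho(n)^m\Big[1+S^{-\kappa m}+\sum_{i\ne*}\theta_i(Sa_i)^{-\kappa m}\Big].
\]
The bracket has a finite mean, by \eqref{Smom} and step (iii). Hence
\begin{equation}\label{key}
\big\langle|R_t-Z_t|^m\big\rangle\le C\rho(n)^m,\qquad m=q_c+1,\quad t\ge1 .
\end{equation}
For the selected pulse, $\langle(Sa_*)^{-\kappa q}\rangle$ is finite only if $q<q_c$. Thus the selected pulse alone controls the large fluctuations, and all the other pulses together have a lighter tail. This gives an exact form to the single big jump idea \cite{VBB} for the present nonrenewal process.

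\subsection{Central part of the PDF in the cases $\beta\le1/2$ and $\beta>1/2$}\label{IIIA}

Define the width
\begin{equation}\label{W}
W(t)=t\rho(t^H)\simeq\begin{cases}r_\beta\,t^{1/(1+\alpha\beta)},&\beta<\frac12,\\ r_\beta\,t^{2/(2+\alpha)}\sqrt{H\ln t},&\beta=\frac12,\\ r_\beta\,t^{1-\alpha/(2+2\alpha\beta)},&\beta>\frac12.\end{cases}
\end{equation}
As $c\to\infty$, the process $x(ct)/W(c)$ converges in finite-dimensional distributions to
\begin{equation}\label{Y}
Y(t)=\begin{cases}\displaystyle\frac1{\Gamma(1+\beta)}\sum_{u_i<S(t)}z_i\xi_i,&\beta\le\frac12,\\[14pt]
\displaystyle\frac{\sqrt{2\beta-1}}\beta\int_0^{S(t)}w(s)\,d\mathcal B(s),&\beta>\frac12.\end{cases}
\end{equation}
Here the $\xi_i$ are independent standard Gaussian variables and $\mathcal B$ is a standard Brownian motion, all independent of the clock. For $\beta>1/2$, the convergence also holds weakly in the space of continuous paths.

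Given the clock, $Y(1)$ is Gaussian with variance
\begin{equation}\label{Rinf}
\mathcal R^2=\frac1{\Gamma(1+\beta)^2}\sum_{u_i<S}z_i^2\quad(\beta\le\tfrac12),\qquad \mathcal R^2=\frac{2\beta-1}{\beta^2}\int_0^Sds\,w^2(s)\quad(\beta>\tfrac12).
\end{equation}
Its PDF $P(y)=\langle G(y;\mathcal R)\rangle$ is bounded, continuous, and positive, and the density of the particle converges uniformly to it:
\begin{equation}\label{local}
\lim_{t\to\infty}\ \sup_y\big|W(t)\,p(W(t)y,t)-P(y)\big|=0 .
\end{equation}
Equations \eqref{Y} and \eqref{local} are derived in Appendix \ref{AppB}.

The transition occurs where $M$ becomes square integrable at the origin. For $\beta<1/2$, a pulse produces its displacement within a few relaxation times $1/\gamma$, and the limit records it as a jump. The limit is then a symmetric $\alpha$-stable process, run by a clock made of the same pulses. For $\beta>1/2$, the displacement accumulates over the whole age of the pulse, and the limit is continuous.

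The exponent in \eqref{W} decreases from $1$ to $2/(2+\alpha)$ as $\beta$ goes from $0$ to $1/2$, and then increases back to $1$. So for $1/2<\beta\le1$, stronger memory enlarges the typical displacement while it reduces the MSD. For example, take $\alpha=1/2$ and raise $\beta$ from $1/2$ to $1$. The exponent of $W^2(t)$ rises from $8/5$ to $5/3$, whereas the exponent in \eqref{known} falls from $19/10$ to $11/6$.

For $\beta\le1/2$, the limit also has an explicit Fourier--Laplace transform. Put
\[
\psi(\lambda,k)=c_\alpha\int_0^\infty dz\,z^{-1-\alpha}\big(1-e^{-\lambda z-k^2\mu(1)^2z^2/2}\big),\qquad \Psi(s)=\int_0^sdu\,\psi(\lambda\mu(u),k).
\]
Substitute $t=T(s)$ in the Laplace integral, and apply Mecke's formula to the resulting factor $w(s)$. The integrand becomes
\[
e^{-\Psi(s)}\int_0^sdu\,M(u)\,(\partial_\lambda\psi)(\lambda\mu(u),k)=e^{-\Psi(s)}\,\frac{\Psi'(s)-\psi(0,k)}\lambda .
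\]
Since $\Psi(\infty)=\infty$, we obtain
\begin{equation}
\int_0^\infty dt\,e^{-\lambda t}\langle e^{ikY(t)}\rangle=\frac1\lambda\Big[1-\psi(0,k)\int_0^\infty ds\,e^{-\Psi(s)}\Big].
\end{equation}

\subsection{Tails of the PDF and infinite density}\label{IIIB}

Outside the center, \eqref{key} allows us to replace $R_t$ by $Z_t$ in \eqref{mix}, and to drop the Heaviside function in \eqref{age}. Together with \eqref{A}, this leads to the function
\begin{equation}\label{I}
\mathcal I(y)=A\int_0^1d\theta\,\theta^{-\alpha}(1-\theta)^{H-1}\int_0^\infty d\ell\,b\ell^{b-1}\,G\big(y;\theta\rho(\ell)\big).
\end{equation}
The errors of both steps are bounded in Appendix \ref{AppC}. The result is that, for every fixed $K>0$,
\begin{equation}\label{tail}
p(x,t)=\frac{\mathcal I(x/t)}{t^{1+bH}}\left[1+O\!\left(\Big(\frac{W(t)}{|x|}\Big)^{\delta}\right)\right],\qquad\delta=\frac1{4(q_c+1)},
\end{equation}
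uniformly for $t\ge1$ and $W(t)\le|x|\le Kt$. Equations \eqref{local} and \eqref{tail} thus give the PDF with vanishing relative error throughout $|x|\le Kt$. Farther out we only note that $p(x,t)\le G(x;\sigma t)$ for $|x|\ge\sigma t$, which follows from $R_t\le\sigma$.

For small $y>0$, define $\ell_y$ by $\rho(\ell_y)=y$, and substitute $\ell=u\ell_y$ in \eqref{I}. Then $\rho(u\ell_y)/y\to u^{-\kappa}$ as $y\to0$, and
\[
\int_0^\infty du\,bu^{b-1}G(1;\theta u^{-\kappa})=\tfrac12q_cN_{q_c}\theta^{q_c}.
\]
Dominated convergence, justified by \eqref{dom}, gives
\begin{equation}\label{Ismall}
\mathcal I(y)\simeq A_1\frac{\ell_y^b}y,\qquad A_1=\tfrac12q_cN_{q_c}A\,B(1+q_c-\alpha,H).
\end{equation}
For $\beta\ne1/2$ this is $A_1r_\beta^{q_c}y^{-1-q_c}$, and for $\beta=1/2$ there is an additional power of $\ln(1/y)$. Hence $\mathcal I$ is an infinite density in the sense of \cite{Reb1,Reb2}.

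To match the two regions, put $x=W(t)y$ in \eqref{tail} with $y\ge1$ fixed, and let $t\to\infty$. Since $\ell_{y\rho(n)}/n\to y^{-1/\kappa}$, Eqs.~\eqref{local} and \eqref{Ismall} yield
\begin{equation}\label{Ptail}
P(y)\simeq A_1|y|^{-1-q_c},\qquad |y|\to\infty .
\end{equation}
The tail exponent is therefore $\alpha$ for $\beta\le1/2$, and $2\alpha\beta$ for $\beta>1/2$. The ballistic region carries a probability of order $t^{-bH}$. Without memory, $bH$ vanishes, which is consistent with the single ballistic scale of the ordinary L\'evy walk.

\subsection{Moments and MSD}\label{IIIC}

Consider first $-1<q<q_c$. By \eqref{Potter} and step (iii), the moments of $Z_t/\rho(n)$ of any order between $0$ and $q_c$ are bounded in $t\ge1$. By \eqref{key}, the same holds for $R_t/\rho(n)$. The negative orders are controlled by \eqref{neg}. So $[R_t/\rho(n)]^q$ is uniformly integrable, and it converges in law to $\mathcal R^q$ by Appendix \ref{AppB}. From \eqref{mix},
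\begin{equation}\label{low}
\langle|x(t)|^q\rangle\simeq N_q\langle\mathcal R^q\rangle\,W(t)^q,\qquad-1<q<q_c .
\end{equation}

For $q\ge q_c$, define $J_q(n)=b\int_0^nd\ell\,\ell^{b-1}\rho^q(\ell)$. By \eqref{rhoas}, $J_q(\infty)$ is finite for $q>q_c$, while
\begin{equation}\label{Jc}
J_{q_c}(n)\simeq\begin{cases}b\,r_\beta^{q_c}\ln n,&\beta\ne\frac12,\\[2pt] \dfrac\alpha{2+\alpha}\,r_\beta^\alpha(\ln n)^{1+\alpha/2},&\beta=\frac12.\end{cases}
\end{equation}
Equation \eqref{age} gives exactly
\[
\langle Z_t^q\rangle=n^{-b}\big\langle S^{-b}\theta_*^q\,J_q(nS)\big\rangle .
\]
In all cases $J_q(nS)/J_q(n)\to1$. This ratio is at most $C(1+S)$, by \eqref{Potter} with $\epsilon=1/q$ and the bound $J_q(n)\ge n^b\rho^q(n)$. Dominated convergence and \eqref{A} then give
\[
\langle Z_t^q\rangle\simeq A\,B(q+1-\alpha,H)\,n^{-b}J_q(n).
\]
On the other hand, \eqref{key} and $|R_t-Z_t|\le\sigma$ imply
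\[
\langle|R_t-Z_t|^q\rangle\le C\rho(n)^{\min\{q,m\}}=o\big(n^{-b}J_q(n)\big).
\]
It follows that $\langle R_t^q\rangle\simeq\langle Z_t^q\rangle$, by Minkowski's inequality for $q\ge1$ and by subadditivity for $q<1$. Therefore
\begin{equation}\label{high}
\langle|x(t)|^q\rangle\simeq N_qA\,B(q+1-\alpha,H)\,J_q(t^H)\,t^{q-bH},\qquad q\ge q_c .
\end{equation}
Equations \eqref{low} and \eqref{high} prove \eqref{spectrum}. They cover every finite absolute moment, since $N_q$ diverges for $q\le-1$.

We now take $q=2$, noting that $q_c<2$ exactly when $b<1$. In that case, integrating \eqref{rho} over $\ell$ gives
\[
J_2(\infty)=\frac{\sigma^2\Gamma(1+b)}{\gamma^b}\,\beta^2\int_0^1\!\!\int_0^1dy\,dy'\,\frac{(yy')^{\beta-1}}{|y-y'|^b}=\frac{2\beta\sigma^2\,\Gamma(1+b)\,B(\beta,1-b)}{(2-\alpha)\gamma^b}.
\]
For $b=1$, we use \eqref{Jc}. For $b>1$, we need the mean of $\int_0^Sds\,w^2(s)=\int_0^1dt\,w(S(t))$. By \eqref{rate} and step (iii),
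\[
\langle w(S(t))\rangle=\beta t^{1-H}\Big\langle S^{-1}\Big[\frac{1+b}b+\frac{\theta_*}{b(b-1)}\Big]\Big\rangle=\frac{b(\beta-1)\langle S^{-1}\rangle}{(b-1)(1-H)}\,t^{1-H},
\]
where \eqref{Stheta} supplies $\langle S^{-1}\theta_*\rangle=\langle S^{-1}\rangle(1-\alpha)/(1-H)$. Collecting the three cases,
\begin{equation}\label{MSD}
\langle x^2(t)\rangle\simeq\begin{cases}\Lambda\,\beta\,\Gamma(1+b)B(\beta,1-b)\;t^{2-bH},&\alpha\beta<1,\\[3pt]
\tfrac12\Lambda\;t^{2-\alpha/2}\ln t,&\alpha\beta=1,\\[3pt]
\dfrac{2\sigma^2b(\beta-1)\langle S^{-1}\rangle}{\gamma(b-1)(1-H)(2-H)}\;t^{2-H},&\alpha\beta>1,\end{cases}
\end{equation}
with
\[
\Lambda=\frac{2(1-\alpha)\sigma^2\,\Gamma(1+H)\langle S\rangle}{\gamma^b\,\Gamma(1+\beta)^\alpha\,\Gamma(3-bH)}
\]
and $\langle S^{\pm1}\rangle$ given by \eqref{Smom}.

The first line proves \eqref{known} and supplies its amplitude. Comparing it with \eqref{W}, we see that $x^2(t)/\langle x^2(t)\rangle\to0$ in probability throughout the range $0<\beta\le1$ studied in \cite{CWD}. The MSD measures the typical displacement only for $\alpha\beta>1$, and there its exponent increases with $\beta$.

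As $\beta\to0$, the first line of \eqref{MSD} tends to $(1-\alpha)\sigma^2t^2$, the MSD of the ballistic L\'evy walk \cite{FB}. At $\beta=1$, with $\tilde\alpha=\alpha/(1+\alpha)$, it becomes
\begin{equation}
\langle x^2(t)\rangle\simeq\frac{2D_v\,\Gamma(1+\alpha)\,\Gamma\big(\frac1{1+\alpha}\big)}{\gamma^{1+\alpha}(1+\alpha)^{\tilde\alpha}\,\Gamma(3-\alpha\tilde\alpha)}\;t^{2-\alpha\tilde\alpha}.
\end{equation}
This is $2^{\tilde\alpha}$ times Eq.~(35) of the arXiv version of \cite{CWD}. The factor $2^{\tilde\alpha}$ in the denominator of the constant $K_1$ there should be removed.

Friction is essential for the two scales. If $\gamma=0$, then $v(s)$ is a Brownian motion and $x(t)$ is exactly self-similar with exponent $1+H/2$, as observed for $\beta=1$ in \cite{CWD}. Since $S(t)$ is increasing,
\[
\langle v(S(t_1))v(S(t_2))\rangle=2D_v\langle S\rangle\min\{t_1,t_2\}^H,\qquad \langle x^2(t)\rangle=\frac{4D_v\langle S\rangle}{(1+H)(2+H)}\,t^{2+H}
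\]
at all times. These formulas replace Eqs.~(53) and (55) of the same version, and confirm the MSD exponent found there.

\section{Conclusion}\label{four}

At a fixed physical time, the clock of the L\'evy walk with memory is described exactly by normalized stable jumps with independent ages, one of which follows a different law. This description determines the long-time PDF up to the ballistic scale, and all the absolute moments, for every $\beta>0$. Memory turns the ballistic L\'evy walk into a strongly anomalous process. Its center changes from a jump process to a continuous one at $\beta=1/2$, where the spreading exponent is smallest. Its tails come from one young pulse and are given by an explicit infinite density. For $\alpha\beta<1$ these tails also determine the MSD, so that the MSD and the typical displacement can respond to stronger memory in opposite ways. The derivation of the clock distribution does not involve the velocity, but our estimates for the position use its Gaussian law. Non-Gaussian velocities remain to be studied.

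\appendix

\section{Derivation of \eqref{rhoas} and \eqref{Potter}}\label{AppA}

Write \eqref{rho} as
\[
\rho^2(\ell)=\sigma^2\int_0^1dr\,e^{-\gamma\ell r}h(r),\qquad h(r)=2\beta^2\int_0^{1-r}dy\,[y(y+r)]^{\beta-1}.
\]
As $r\to0$, we have
\[
h(r)\simeq\begin{cases}2\beta^2B(\beta,1-2\beta)\,r^{2\beta-1},&\beta<\frac12,\\ \frac12\ln(1/r),&\beta=\frac12,\\ 2\beta^2/(2\beta-1),&\beta>\frac12.\end{cases}
\]
Taking the Laplace transform gives \eqref{rhoas}. For $\beta<1/2$, the constant follows from the reflection formula, which gives $2\beta^2B(\beta,1-2\beta)\Gamma(2\beta)=\Gamma(1+\beta)^2/\cos\pi\beta$.

On $\ell\ge1$, the function $\rho$ is therefore bounded above and below by constant multiples of $\ell^{-\kappa}$, or of $[\ln(e\ell)/\ell]^{1/2}$ if $\beta=1/2$. This proves \eqref{Potter} when $un\ge1$. When $un<1$, use $\rho(un)\le\sigma\le C\rho(n)n^\kappa\le C\rho(n)u^{-\kappa}$.

\section{Derivation of \eqref{Y} and \eqref{local}}\label{AppB}

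Put $n=c^H$ and $I_n(f)=\rho(n)^{-1}\int ds\,v(ns)f(s)$. By self-similarity of the clock, $x(ct)/W(c)$ has the same law, as a process, as $V_n(S(t))$, where
\[
V_n(s)=I_n(w\mathbf 1_{[0,s]}).
\]
Fix the clock, and let $\langle\cdot\rangle_v$ be the average over the velocity. Then $V_n$ is a centered Gaussian process, so it suffices to find its limiting covariance. By Young's inequality,
\begin{equation}\label{Young}
\langle I_n(f)^2\rangle_v\le\frac{2\sigma^2}{\gamma n\rho^2(n)}\int ds\,f^2(s).
\end{equation}

Let $\beta>1/2$. The prefactor in \eqref{Young} tends to $(2\beta-1)/\beta^2$. Moreover, $w$ is locally square integrable, because $M$ is and $\sum_{u_i<s}z_i<\infty$. Write
\[
C_v(ns,ns')=\sigma^2\big(e^{-\gamma n|s-s'|}-e^{-\gamma n(s+s')}\big).
\]
The kernel $\frac{\gamma n}2e^{-\gamma n|s|}$ is an approximate identity, and $\sqrt n\,e^{-\gamma ns}$ tends weakly to zero in $L^2(0,\infty)$. Hence
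\[
\langle V_n(s)V_n(s')\rangle_v\to\frac{2\beta-1}{\beta^2}\int_0^{\min\{s,s'\}}du\,w^2(u).
\]
For $s'<s$, Eq.~\eqref{Young} also gives $\langle[V_n(s)-V_n(s')]^4\rangle_v\le C(\int_{s'}^sdu\,w^2)^2$. A fourth-moment bound by the squared increment of a continuous increasing function implies tightness \cite[Theorem 12.3]{Bill}. Composing with the continuous function $S(t)$ and averaging over the clock proves the second line of \eqref{Y}.

Let $\beta\le1/2$. Write
\[
V_n(s)=\sum_{u_i<s}z_iV_{n,i}(s),\qquad V_{n,i}(s)=I_n\big(M(\cdot-u_i)\mathbf 1_{[0,s]}\big).
\]
With $\ell=s-u_i$, the standard deviation of $V_{n,i}(s)$ is at most $\mu(\ell)\rho(n\ell)/\rho(n)$. By \eqref{Potter} and $\kappa=\beta$, this is bounded uniformly in $i$ and $n\ge1$ for each $s$. Since $\sum_{u_i<s}z_i<\infty$, the limit of the covariance can be taken term by term.

Now $n\rho^2(n)\to\infty$, so $I_n(f)\to0$ in mean square for every $f\in L^2$, by \eqref{Young}. For any fixed $0<\epsilon<s-u_i$, we may therefore replace $V_{n,i}(s)$ by $V_{n,i}(u_i+\epsilon)$. By \eqref{Cv} and $u_i>0$, the variance of the latter is asymptotic to
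\[
\frac{\mu^2(\epsilon)\rho^2(n\epsilon)}{\rho^2(n)}\to\mu^2(\epsilon)\,\epsilon^{-2\beta}=\frac1{\Gamma(1+\beta)^2}.
\]
For $i\ne j$, choose also $\epsilon<|u_i-u_j|/2$. The covariance of the two replacements is then at most $\sigma^2\mu^2(\epsilon)e^{-\gamma n\epsilon}/\rho^2(n)$, which tends to zero. Thus, for all $s$ and $s'$,
\[
\langle V_n(s)V_n(s')\rangle_v\to\frac1{\Gamma(1+\beta)^2}\sum_{u_i<\min\{s,s'\}}z_i^2 .
\]
Evaluating at the times $S(t)$ and averaging over the clock proves the first line of \eqref{Y}.

In both cases, $\mathcal R_n=\langle V_n(S)^2\rangle_v^{1/2}$ has the law of $R_c/\rho(n)$, and it converges almost surely to $\mathcal R\in(0,\infty)$. To obtain \eqref{local}, we need a negative moment. Apply \eqref{sandwich} to the largest share, and use $\rho(\ell_1)\ge\rho(nS)$, Eq.~\eqref{Potter}, and $(1-e^{-u})^{-1}\le1+1/u$. For $t\ge1$ and $n=t^H$, this gives
\[
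\frac{\rho(n)}{R_t}\le C\theta_1^{-1}(1+S^\kappa)\big(1+[S(1-a_1)]^{-1/2}\big).
\]

The variable $\theta_1^{-1}$ has moments of all orders. Indeed, given $\zeta_1$, the ratios $\zeta_i/\zeta_1$ with $i\ge2$ form a Poisson process on $(0,1)$. Its intensity is $E\alpha r^{-1-\alpha}dr$, where $E=c_\alpha\phi_1\zeta_1^{-\alpha}/\alpha$ is a standard exponential variable. The $k$th conditional cumulant of $\theta_1^{-1}-1$ is thus $E\alpha/(k-\alpha)$, and the conditional moments are polynomials in $E$.

By step (iii), the conditional mean of $(1-a_1)^{-3/4}$ is bounded. H\"older's inequality and \eqref{Smom} now give
\begin{equation}\label{neg}
\sup_{t\ge1}\big\langle[\rho(n)/R_t]^{3/2}\big\rangle<\infty .
\end{equation}
By Fatou's lemma, $\langle\mathcal R^{-3/2}\rangle$ is finite as well, so $P$ is bounded and continuous. Finally, $\sup_y|G(y;\mathcal R_n)-G(y;\mathcal R)|$ tends to zero almost surely and is at most $\mathcal R_n^{-1}+\mathcal R^{-1}$. It is uniformly integrable by \eqref{neg}, so its mean tends to zero. This proves \eqref{local}.

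\section{Derivation of \eqref{tail}}\label{AppC}

Let $y=|x|/t\in[\rho(n),K]$ and $f(r)=G(1;r)$. Then \eqref{mix} reads $|x|\,p(x,t)=\langle f(R_t/y)\rangle$, and
\[
f(r)\le C\min\{1,r\}^m,\qquad |f'(r)|\le C\min\{1,r\}^{m-1}.
\]
Define $\ell_y\in[1,n]$ by $\rho(\ell_y)=\min\{y,\rho(1)\}$, and put $\chi=\ell_y/n\le1$. We have $\rho(\ell_y)\le y\le C\rho(\ell_y)$, where constants may now depend on $K$. Taking $\epsilon=\kappa/(2m)$ in \eqref{Potter} gives, for all $u>0$,
\begin{equation}\label{dom}
\min\{1,\rho(u\ell_y)/y\}^m\le C\min\{1,u^{-b-\kappa/2}\}.
\end{equation}

We first replace $R_t$ by $Z_t$. Put $\Delta=|R_t-Z_t|/y$. Equation \eqref{key} and Eq.~\eqref{dom} with $u=1/\chi$ give the first bound below. Equations \eqref{age} and \eqref{dom} give the second:
\[
\langle\Delta^m\rangle\le C\chi^{b+\kappa/2},\qquad \big\langle\min\{1,Z_t/y\}^m\big\rangle\le C\chi^b .
\]
By the mean value theorem and H\"older's inequality,
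\begin{equation}\label{err1}
\big\langle|f(R_t/y)-f(Z_t/y)|\big\rangle\le C\big\langle\Delta\min\{1,Z_t/y\}^{m-1}+\Delta^m\big\rangle\le C\chi^{b+\kappa/(2m)} .
\end{equation}

Next we remove the Heaviside function. By \eqref{A}, \eqref{age}, and \eqref{I},
\[
n^{-b}y\,\mathcal I(y)-\langle f(Z_t/y)\rangle=n^{-b}\int_0^\infty d\ell\,b\ell^{b-1}\big\langle S^{-b}\,\Theta(\ell-nS)\,f(\theta_*\rho(\ell)/y)\big\rangle\ge0 .
\]
Use $\Theta(\ell-nS)\le[\ell/(nS)]^{\kappa/4}$ and \eqref{dom}, and substitute $\ell=u\ell_y$. The right side is at most
\begin{equation}\label{err2}
C\chi^{b+\kappa/4}\langle S^{-b-\kappa/4}\rangle\int_0^\infty du\,u^{b-1+\kappa/4}\min\{1,u^{-b-\kappa/2}\}\le C\chi^{b+\kappa/4}.
\end{equation}

It remains to bound the main term from below. For $1/2\le\theta\le1$ and $\ell_y/2\le\ell\le\ell_y$, the ratio $\theta\rho(\ell)/y$ stays in a fixed compact subset of $(0,\infty)$, by \eqref{Potter}. Restricting \eqref{I} to this region gives $n^{-b}y\,\mathcal I(y)\ge\chi^b/C$. By \eqref{err1} and \eqref{err2}, the relative error is therefore at most $C\chi^{\kappa/(4m)}$. Finally, \eqref{Potter} gives $y\le C\rho(\chi n)\le C\rho(n)\chi^{-\kappa}$, that is, $\chi^\kappa\le CW(t)/|x|$. Since $n^{-b}=t^{-bH}$, this proves \eqref{tail}.

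\end{document}
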